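\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}}
\DeclareMathOperator{\Aut}{Aut}

\title{Frobenius conjugates and $d$-gonality of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Saito which bounds the
level $N$ of a $d$-gonal complex modular curve $X_0(N)$. It rests on the
observation that a curve over $\F_q$ with a function of degree $d$ has at most
$(q+1)d$ rational points, even if the function is defined only over $\Fb_q$.
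For $d\ge 3$ this replaces their quartic bound by $N\le 49d^2$. The sharp
bounds for $d=1,2$ and the application to torsion points over function fields
are proved as well.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For an integer $N\ge1$, the matrices in $SL_2(\Z)/(\pm1)$ which are upper
triangular modulo $N$ form a subgroup $\Gamma_0(N)$ of index
\[
\psi(N)=N\prod_{\ell\mid N,\ \ell\text{ prime}}(1+1/\ell).
\]
We write $Y_0(N)_\C$ for the quotient of the upper half plane by this group and
$X_0(N)_\C$ for its smooth completion. We say that a smooth projective curve
over an algebraically closed field is \emph{$d$-gonal} when it carries a
non-constant rational function of degree $d$. We do not require $d$ to be
minimal. Our subject is the following question.

\begin{problem}
How large can $N$ be when $X_0(N)_\C$ is $d$-gonal?
\end{problem}

The answer is $25$ for $d=1$, by the genus formula, and $71$ for $d=2$, by Ogg
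\cite{O2}. The main theorem of Nguyen and Saito \cite[Theorem 0.2]{NS} consists
of these two bounds together with
\begin{equation}\label{NSbound}
N\le\bigl(48(d-1)^2+35\bigr)\bigl(36(d-1)^2+47\bigr)\qquad\text{for } d\ge3 .
\end{equation}
We shall prove it in the following form.

\begin{theorem}[cf.\ Corollary \ref{large} and Theorem \ref{small}]\label{main}
Put
\[
b(d)=\begin{cases}25&\text{if } d=1,\\ 71&\text{if } d=2,\\
49d^2&\text{if } d\ge3.\end{cases}
\]
Then $N\le b(d)$ whenever $X_0(N)_\C$ is $d$-gonal.
\end{theorem}

Each of the two factors in \eqref{NSbound} exceeds $7d$, so Theorem \ref{main}
contains the theorem of \cite{NS} for every $d$.

Nguyen and Saito were led to the problem by the uniform boundedness of torsion
over function fields. Their application now reads as follows.

\begin{theorem}[cf.\ \S4]\label{torsion}
Let $K$ be the function field of a $d$-gonal complex curve. A $K$-rational
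torsion point of a non-constant elliptic curve over $K$ has order at most
$b(d)$.
\end{theorem}

Here is the plan of the proof. Ogg's method compares two estimates for the
number of points of $X_0(N)$ over $\F_q$, where $q=p^2$ and $p\nmid N$.
Supersingular elliptic curves give a lower bound. A function of degree $d$
defined over $\F_q$ gives the upper bound $(q+1)d$, because it sends rational
points to $\BP^1(\F_q)$. The difficulty is that a complex function on $X_0(N)$
yields only a function $f$ over $\Fb_q$.

In \S1 we show that the upper bound holds all the same. If $f^\sigma$ is the
Frobenius conjugate of $f$, then
\[
f^q-f^\sigma
\]
is a non-zero function with at most $(q+1)d$ poles which vanishes at every
rational point. In \S2 we count supersingular points and obtain Theorem
\ref{main} for $d\ge3$. In \S3 we use the same inequality for $d=1,2$, without
appealing to Ogg's classification. Theorem \ref{torsion} is deduced in \S4. The
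passage from $\C$ to $\Fb_p$ is a standard semicontinuity argument, which we
give in \S5.

We now compare this with earlier work. In \cite{NS}, building on
Harris--Silverman \cite{HaSi}, the difficulty is met by descent. A Tower Theorem,
proved by iterating the Castelnuovo--Severi inequality, produces a map over $\Q$
to an auxiliary curve of bounded genus. One then needs good reduction for that
curve and that map, and Weil's bound for the number of points. Poonen \cite{P}
shortened the proof of the Tower Theorem and extended the method to all modular
curves in characteristic $p$. Our proof has no descent and no auxiliary curve,
and none of these steps occurs in it.

A second method is analytic, and is due to Zograf \cite{Z} and Abramovich
\cite{A}. The latter obtains $\psi(N)\le\frac{800}{7}d$ from the Li--Yau
inequality and the Luo--Rudnick--Sarnak bound towards Selberg's eigenvalue
conjecture. For $d\ge 3$ this is sharper than Theorem \ref{main}, but its
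substance lies in the spectral gap for congruence subgroups. We use no estimate
for eigenvalues, either of the Laplacian or of Frobenius. For $d\ge3$ the only
modular facts we quote are Igusa's model of $X_0(N)$ and the Eichler--Deuring
mass formula.

The inequality $\#X(\F_q)\le(q+1)d$ is in constant use for functions defined
over the ground field; see for instance \cite[Lemma 3.5]{NO} and \cite[\S3]{P}.
We know of no reference for it over $\Fb_q$, although a related inequality
between the genus and the geometric gonality of maximal curves appears in
\cite[Theorem 6.1]{M}. The idea of counting rational points as zeros of an
auxiliary function built from Frobenius belongs to the method of Stepanov and
Bombieri \cite{B}. Our contribution is Theorem \ref{frob} and its use here. The
counting in \S\S2--3 follows the pattern of \cite{O2}.

\section{Rational points on $d$-gonal curves}

Let $k=\Fb_q$, and let $\sigma$ be the automorphism $a\mapsto a^q$ of $k$.

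\begin{theorem}\label{frob}
Let $X$ be a smooth projective geometrically connected curve over $\F_q$. If
$X_k$ is $d$-gonal, then
\[
\#X(\F_q)\le(q+1)d.
\]
\end{theorem}

\begin{proof}
Let $f\in k(X)$ have degree $d$. Since $k$ is infinite, we may replace $f$ by
$1/(f-c)$ for a suitable $c\in k$ and assume that $f$ has no pole in $X(\F_q)$.
Let $f^\sigma$ be obtained by applying $\sigma$ to the coefficients of $f$, that
is, to the second factor of $k(X)=\F_q(X)\otimes_{\F_q}k$. It has degree $d$, and
$f^\sigma(\sigma P)=f(P)^q$ wherever $f$ is regular. As $\sigma P=P$ for
$P\in X(\F_q)$, the function
\[
h=f^q-f^\sigma
\]
vanishes on $X(\F_q)$. It is not identically zero, because
$\deg f^q=qd\ne d=\deg f^\sigma$. It has at most $qd+d$ poles, counted with
multiplicity, and hence at most $qd+d$ zeros.
\end{proof}

\section{Bounding the level $N$}

We use two classical facts.

\begin{enumerate}
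\item[(A)] (Igusa \cite{I}; see also \cite{DR}, \cite{KM}.) The curve $X_0(N)_\C$
has a smooth projective model $X_0(N)$ over $\Z[1/N]$ with geometrically
connected fibres. The complement $Y_0(N)$ of the cusps is the coarse moduli scheme
of pairs $(E,C)$, where $E$ is an elliptic curve and $C$ is a cyclic subgroup of
order $N$. In particular, for $p\nmid N$ the points of $Y_0(N)(\Fb_p)$ are the
isomorphism classes of such pairs over $\Fb_p$, compatibly with the Galois action.

\item[(B)] (Eichler--Deuring; see \cite[Corollary 12.4.6]{KM}.) For every prime
$p$,
\[
\sum_E\frac1{|\Aut(E)|}=\frac{p-1}{24},
\]
where $E$ runs over the isomorphism classes of supersingular elliptic curves over
$\Fb_p$.
\end{enumerate}

The next lemma is Ogg's count \cite{O2}; compare \cite[Lemmas 3.20, 3.21]{BGGP}.

\begin{lemma}\label{ss}
For a prime $p\nmid N$, the set $Y_0(N)(\Fb_p)$ contains at least
$(p-1)\psi(N)/12$ supersingular points, and all its supersingular points are
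rational over $\F_{p^2}$.
\end{lemma}

\begin{proof}
Let $E$ be supersingular. It has $\psi(N)$ cyclic subgroups $C$ of order $N$. Each
is stable under $-1$, so they fall into at least $2\psi(N)/|\Aut(E)|$ orbits under
$\Aut(E)$. Summing over $E$ by (B) gives the first assertion.

Take $q=p^2$ and let $F\colon E\to E^\sigma$ be the $q$-th power Frobenius isogeny.
Multiplication by $p$ on $E$ is purely inseparable of degree $q$, so it equals
$u\circ F$ for an isomorphism $u\colon E^\sigma\to E$
\cite[II.2.12, V.3.1]{Si}. Then $u(C^\sigma)=u(F(C))=pC=C$. Thus $\sigma$ fixes the
class of $(E,C)$.
\end{proof}

\begin{theorem}\label{ineq}
If $X_0(N)_\C$ is $d$-gonal, then for every prime $p\nmid N$
\begin{equation}\label{key}
\frac{p-1}{12}\,\psi(N)\le\#X_0(N)(\F_{p^2})\le(p^2+1)d.
\end{equation}
\end{theorem}

\begin{proof}
By (A) and Reduction Lemma \ref{red}, the curve $X_0(N)_{\Fb_p}$ is $d'$-gonal for
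some $d'\le d$. Apply Lemma \ref{ss} and Theorem \ref{frob}.
\end{proof}

It remains to choose $p$. Since $60d\le49d^2$ for $d\ge3$, the following corollary
proves Theorem \ref{main} for these $d$.

\begin{corollary}\label{large}
Suppose that $X_0(N)_\C$ is $d$-gonal, and let $p$ be the least prime not dividing
$N$. Then $N\le60d$ if $p\le7$, and $N<49d^2$ if $p\ge11$.
\end{corollary}

\begin{proof}
We always have $\psi(N)\ge N$. If $p\ge5$, then $6\mid N$ and $\psi(N)\ge2N$. For
$p=2,3,5,7$, the inequality \eqref{key} bounds $\psi(N)$ by $60d$, $60d$, $78d$,
$100d$ respectively. Hence $N\le60d$ in these cases.

Let $p\ge11$. The product of the primes below $p$ exceeds $p^2$ (Bonse's
inequality). Indeed $210>11^2$, and on passing from $p$ to the next prime the
product is multiplied by $p$, while the square is multiplied by less than $4$, by
Bertrand's postulate. This product divides $N$, so $p<\sqrt N$. Now \eqref{key}
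gives
\[
2N\le\psi(N)\le\frac{12(p^2+1)}{p-1}\,d\le14pd<14d\sqrt N,
\]
that is, $N<49d^2$.
\end{proof}

\begin{remark}
When $6\nmid N$ we have obtained $\psi(N)\le60d$. The method of \cite{A} would give
$\psi(N)\le96d$ under Selberg's conjecture. Lemma \ref{ss} and Theorem \ref{frob}
also show that for $p\nmid N$ every non-constant function on $X_0(N)_{\Fb_p}$ has
degree at least
\[
\frac{p-1}{12(p^2+1)}\,\psi(N).
\]
The bound derived from the Tower Theorem in \cite[\S3]{P} is the square root of
this number.
\end{remark}

\section{The cases $d=1$ and $d=2$}

To reach the sharp constants we count the cusps and a few ordinary points as well.
We need one more standard fact (\cite{O1}, \cite[VII.2]{DR}).

\begin{enumerate}
\item[(C)] For each positive divisor $\delta$ of $N$ with
$\gcd(\delta,N/\delta)\le2$, the cusp $1/\delta$ of $X_0(N)$ is rational over $\Q$.
These cusps are distinct, and remain distinct modulo every prime $p\nmid N$.
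\end{enumerate}

Let $c(N)$ be the number of such $\delta$. If $N$ has $\nu$ distinct prime factors,
then $c(N)\ge2^\nu$. Let $e$ be the number of ordinary points in
$Y_0(N)(\F_{p^2})$. When $X_0(N)_\C$ is $d$-gonal and $p\nmid N$, Lemma \ref{ss} and
Theorem \ref{ineq} give
\begin{equation}\label{fine}
\frac{p-1}{12}\,\psi(N)+c(N)+e\le(p^2+1)d.
\end{equation}

\begin{lemma}\label{ord}
We have $e\ge2$ for $p=2$ and $N=79$. We have $e\ge6$ for $p=3$ and $N=73,83,89$.
\end{lemma}

\begin{proof}
Put $q=p^2$, and let $E/\F_q$ be an elliptic curve with $j(E)\ne0$ and with $q+1-t$
rational points. Since $p\le3$, the curve $E$ is ordinary and its geometric
automorphisms are $\pm1$. If $t^2-4q$ is a non-zero square modulo the odd prime $N$,
then Frobenius has two eigenlines in $E[N]$. They give two distinct ordinary points
of $Y_0(N)(\F_q)$ above $j(E)$.

Over $\F_4$, the curve $y^2+xy=x^3+1$ has $j=1$ and $8$ points. So $t^2-4q=-7$, and
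$-7\equiv25^2\pmod{79}$.

Over $\F_9=\F_3(i)$, with $i^2=-1$, take the three curves $y^2=x^3+x^2+a$ for
$a=1,\,1+i,\,1-i$. Their invariants $j=-1/a$ are distinct and non-zero. The nine
values of $x^3+x^2$ on $\F_9$ are $0,0,-1,-1,-1,\pm1\pm i$, and the non-zero squares
are $\pm1,\pm i$. It follows that each curve has $12$ points. So
$t^2-4q=-2\cdot4^2$, and $-2$ is congruent to $12^2$, $9^2$, $40^2$ modulo $73$,
$83$, $89$ respectively.
\end{proof}

\begin{theorem}\label{small}
If $X_0(N)_\C$ is $1$-gonal, then $N\le25$. If it is $2$-gonal, then $N\le71$.
\end{theorem}

\begin{proof}
Suppose that $d=1$ and $N\ge26$, or that $d=2$ and $N\ge72$. Let $p$ be the least
prime not dividing $N$. If $p\ge11$, Corollary \ref{large} gives $210\le N<196$,
which is absurd. For $p\le7$ we use \eqref{fine} with $c(N)\ge2^\nu$ and $e\ge0$.
The table lists the levels which remain.
\[
\renewcommand{\arraystretch}{1.25}
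\begin{array}{c|c|l|c|c}
p&\nu&\text{inequality}&d=1&d=2\\ \hline
2&1&N<\psi(N)\le60d-24&27,29,31&73,79,83,89\\
2&\ge2&N<\psi(N)\le60d-48&\text{none}&\text{none}\\
3&1&\frac32N=\psi(N)\le60d-12&32&\text{none}\\
3&\ge2&\frac32N\le\psi(N)\le60d-24&\text{none}&\text{none}\\
5&\ge2&2N\le\psi(N)\le78d-12&\text{none}&72\\
7&\ge3&\frac{12}5N\le\psi(N)\le100d-16&30&\text{none}
\end{array}
\]

For $N=27,29,30,31,32$ the genus formula \cite[Propositions 1.40, 1.43]{Sh} gives the
genera $1,2,3,2,1$. None of these curves is $1$-gonal.

For $d=2$ each remaining level violates \eqref{fine}, by Lemma \ref{ord} and the
values $\psi(72)=144$, $c(72)=8$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
N=72,&p=5:&48+8>52,\\
N=79,&p=2:&80/12+2+2>10,\\
N=73,83,89,\quad&p=3:\quad&(N+1)/6+2+6>20.
\end{array}
\]
This proves the theorem, and with it Theorem \ref{main}.
\end{proof}

\section{Torsion points over function fields}

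An elliptic curve over a complex function field $K$ is called non-constant if it is
not $K$-isomorphic to a curve defined over $\C$. The reduction of Theorem
\ref{torsion} to Theorem \ref{main} is that of \cite[\S4]{NS}. The argument with the
characteristic polynomial is taken from \cite{P}, where it is traced to Newman.

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $K=\C(B)$, let $f\in K$ have degree $d$, and let $P\in E(K)$ have order $N$.

Suppose first that $j(E)\notin\C$. Then $(E,\langle P\rangle)$ defines a finite
morphism $\pi\colon B\to X_0(N)_\C$. The coefficients of the characteristic
polynomial of $f$ over $\C(X_0(N))$ are, up to sign, the elementary symmetric
functions of the values of $f$ on the fibres of $\pi$. Their polar divisors are
therefore bounded by $\pi_*(f)_\infty$, which has degree $d$. They are not all
constant, since $f\notin\C$. So $X_0(N)_\C$ is $d'$-gonal for some $d'\le d$, and
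$N\le b(d')\le b(d)$.

If $j(E)\in\C$, then $E$ is the twist of a curve $E_0/\C$ by a non-trivial character
$\operatorname{Gal}(\overline K/K)\to\Aut(E_0)$. All torsion points of $E_0$ are
defined over $\C$, so $P$ corresponds to a point of $E_0$ fixed by an automorphism
$\zeta\ne1$. Hence $N\le\deg(1-\zeta)\le4$.
\end{proof}

\section{A lemma on reduction of $d$-gonal curves}

We finally supply the lemma used in Theorem \ref{ineq}. It is well known, and goes
back to Deuring's theory of reduction of function fields.

\begin{lemma}[Reduction Lemma]\label{red}
Let $X$ be a smooth projective curve over $\Z_{(p)}$ with geometrically connected
fibres. If $X_\C$ is $d$-gonal, then $X_{\Fb_p}$ is $d'$-gonal for some $d'\le d$.
\end{lemma}

\begin{proof}
A function of degree $d$ on $X_\C$ is defined over a finitely generated extension of
$\Q$. Since $\Q_p$ has infinite transcendence degree over $\Q$, this field embeds in
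a finite extension $K$ of $\Q_p$. We obtain a function $f$ of degree $d$ on $X_K$.

Let $R$ be the ring of integers of $K$. The scheme $X_R$ is smooth over $R$, hence
regular, so the closure of the polar divisor of $f$ defines a line bundle $L$ on
$X_R$. On the generic fibre $L$ has degree $d$ and two independent sections $1$ and
$f$. By the constancy of the Euler characteristic and the semicontinuity of $h^0$
\cite[III.9.9, III.12.8]{H}, it has degree $d$ and two independent sections on
$X_{\Fb_p}$ too. Their ratio is a non-constant function of degree at most $d$.
\end{proof}

\end{document}
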